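# Counting Defect States in Lattices in Strong ac Electric Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** — We count the Floquet states bound by a local defect in an ac-driven tight binding chain, without expanding in the inverse frequency or in the strength of the defect. The number diverges at every collapse of the quasienergy band. As the half width $C$ of the band tends to zero, it grows as $\ln(1/C)/\ln\ln(1/C)$, with coefficient one for every defect of finite extent. For well defects we determine the number up to a bounded error, in terms of the logarithmic capacity of a plane curve defined by the field. The theory is applied to wells, barriers and chain ends.

## 1. Introduction

An ac electric field narrows the band of a tight binding lattice, and at special amplitudes the band collapses to a single quasienergy [1,2]. Near a collapse even a weak imperfection outweighs the remaining dispersion, so one needs to know which states it binds.

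Hone and Holthaus [3] formulated this question as a Dyson equation with an infinite sum over photon numbers. They solved it for frequencies $\omega$ much larger than the band width $W$ by keeping one term. A well whose level is shifted by $v$ then binds exactly one state, with quasienergy $\operatorname{sign}(v)\sqrt{v^2+C^2}$. A barrier defect or a chain end binds at most two.

Later work went to higher order in $1/\omega$, for the end of a perfect chain [4] and for weakened bonds [5]. The numerical spectra in both papers show more bound states as the frequency is lowered. Korotyaev [6] obtained upper bounds on the number of quasienergies for time periodic potentials that decay in space. We know of no determination of this number near a collapse.

Here we determine it at any fixed frequency and for any defect strength. Let $N$ be the number of quasienergies outside the band, and put $L=\ln(\omega/C)$. We prove that, as $C\to0$, every local defect gives

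$$N=(1+o(1))\,\frac{L}{\ln L}. \tag{1.1}$$

For a single well defect, and whenever the two outermost wells of the defect are shifted, we prove the sharper law

$$N=\frac{L}{\mathcal W\big(L/(2e\kappa)\big)}+O(1). \tag{1.2}$$

Here $\mathcal W$ is the Lambert function, the inverse of $xe^x$, and $\kappa$ is the capacity of the curve (2.2) below. At the collapse itself there are infinitely many bound states.

Section 2 develops the general formalism. Section 3 applies it to the different kinds of defects and completes the proofs. Section 4 discusses the results and their relation to other work.

## 2. Dyson equation for lattices near a band collapse

### The model

We set $\hbar=1$ and let the field enter through the hopping phases:

$$(H(t)\psi)_\ell=\gamma(1+\beta_\ell)e^{i\theta(t)}\psi_{\ell+1}+\gamma(1+\beta_{\ell-1})e^{-i\theta(t)}\psi_{\ell-1}+v_\ell\psi_\ell . \tag{2.1}$$

Here $\gamma=W/4$, and $\dot\theta$ is the drop in potential energy per lattice period. We assume that $\theta$ is real analytic and that $e^{i\theta}$ has period $T=2\pi/\omega$.

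The real numbers $v_\ell$ and $\beta_\ell\ge-1$ describe shifted wells and altered barriers. Finitely many of them, and at least one, are nonzero. Let $0,\dots,d$ be the shortest interval containing all shifted wells and both neighbors of each altered barrier. Then $H=H_0+V(t)$, with $V(t)$ a matrix on these sites.

With $(S\psi)_\ell=\psi_{\ell+1}$, the perfect lattice has the propagator

$$U_0(t)=\exp\big(z(t)S-\bar z(t)S^\dagger\big),\qquad z(t)=-i\gamma\int_0^t e^{i\theta(s)}ds . \tag{2.2}$$

Its quasienergies are $C\cos(k+k_0)$, with $C=2|z(T)|/T$. The band therefore collapses exactly when the curve $z(t)$ closes.

We fix one set of parameters with $z(T)=0$ and mark it by a star. We consider parameters with small $C>0$ for which $\gamma$, $\theta(t)$ and the defect parameters on $0,\dots,d$ differ from their starred values by $O(C)$. Time is rescaled to keep $T$ fixed.

For a monochromatic field, $\theta=-\alpha\cos\omega t$ and $C=(W/2)|J_0(\alpha)|$. The zeros of $J_0$ are simple, so tuning the amplitude or the frequency satisfies this condition.

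Quasienergies $\varepsilon$ are taken in $(-\omega/2,\omega/2]$. Let $N_\pm$ count those with $\pm\varepsilon>C$, with multiplicity, and put $N=N_++N_-$. The letter $A$ denotes positive constants, which may change from line to line. They may depend on the starred parameters and on the constant in $O(C)$, but not on $C$, on $\psi$, or on the large integer $n$ used below.

### Summation over photon numbers

We write the Dyson equation in the time domain. Let $\Pi$ restrict a state to the defect sites. Define $R:\ell^2\to L^2([0,T];\mathbb C^{d+1})$ by $(R\psi)(t)=\Pi U_0(t)\psi$. Let $\Lambda$ be the integral operator with kernel $\Pi U_0(t)U_0(s)^\dagger\Pi^\dagger$ for $s<t$, and zero otherwise.

By Duhamel's formula, the exact amplitudes $a(t)=\Pi U(t)\psi$ obey $a=R\psi-i\Lambda Va$. This is a Volterra equation, so it is solvable for every $V$. Hence

$$U(T)=U_0(T)\big[1-iR^\dagger MR\big],\qquad M=V(1+i\Lambda V)^{-1}. \tag{2.3}$$

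The operators $R$ and $M-V$ are Hilbert–Schmidt. At the collapse $U_0(T)=1$, so the spectrum is pure point and can accumulate only at $\varepsilon=0$.

The operator $D=\frac i2\big(U(T)-U(T)^\dagger\big)$ has the eigenvalues $\sin\varepsilon T$. At the collapse its quadratic form is

$$q(\psi)=\langle\psi,D_*\psi\rangle=\operatorname{Re}\langle R_*\psi,M_*R_*\psi\rangle . \tag{2.4}$$

### Reduction to the collapse

Eigenvalues of $\pm D$ above $\sin CT$ correspond to the quasienergies counted by $N_\pm$, except for those with $|\varepsilon|\ge\omega/2-C$. On the span of these exceptional states, $\|(U(T)-U_0(T))\psi\|\ge\|\psi\|$ when $C$ is small. Their number is therefore bounded by the squared Hilbert–Schmidt norm of $U(T)-U_0(T)$, which is $O(1)$.

Let $X$ be multiplication by $(1+|\ell|)^2$. The operators $X^{\pm1}SX^{\mp1}$ are bounded. Thus $\|RX\|\le A$, while $(R-R_*)X$, $M-M_*$ and $X(U_0(T)-1)X^{-1}$ all have norm $O(C)$. Equation (2.3) gives

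$$D=\sin\big(CT\cos(k+k_0)\big)+D_*+E,\qquad \|XEX\|\le AC . \tag{2.5}$$

In particular $\|D-D_*\|\le AC$. By the min–max principle, $N_\pm$ is at least the dimension of any subspace on which $\pm q\ge A'C\|\psi\|^2$, for a suitable constant $A'$.

For an upper bound, note that for small $C$

$$\sin CT\mp\sin(CT\cos k)\ge\tfrac12CT(1\mp\cos k).$$

The form of $1\mp\cos(k+k_0)$ is at least $\frac12\mathcal E$, where $\mathcal E=\sum_\ell(|\psi_{\ell+1}|-|\psi_\ell|)^2$. If $\psi$ vanishes for $|\ell|\le\ell_0$, then $|\psi_\ell|^2\le|\ell|\,\mathcal E$, and so $\|X^{-1}\psi\|^2\le\mathcal E/\ell_0^2$. For a large fixed $\ell_0$ this controls $E$, and such states satisfy

$$\langle\psi,(\pm D-\sin CT)\psi\rangle\le\pm q(\psi)-C\|X^{-1}\psi\|^2 . \tag{2.6}$$

From now on we work at the collapse and drop the star. Let $\Gamma$ be the closed curve $z([0,T])$, and let $\kappa$ be its logarithmic capacity. Put

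$$\sigma_n=\kappa^n/n!,\qquad n_C=\max\{n:\ \sigma_n^2\ge C/\omega\}.$$

Since $\sigma_{n+1}/\sigma_n=\kappa/(n+1)$, a factor $n^{A}$ can be absorbed by a bounded shift of $n$. We have proved the following criterion.

**Lemma 1.** *Suppose that for every large $n$ there are subspaces on which*

$$\pm q\ge n^{-A}\sigma_n^2\|\psi\|^2\qquad(\text{dimension }\nu_\pm(n)), \tag{2.7}$$

$$\pm q\le n^{A}\sigma_n^2\|X^{-1}\psi\|^2\qquad(\text{codimension }\nu'_\pm(n)). \tag{2.8}$$

*Then $\nu_\pm(n_C-A)\le N_\pm\le\nu'_\pm(n_C+A)+A$ for some integer $A$. At the collapse the same bounds, with $n_\lambda$ in place of $n_C$, hold for the number of quasienergies with $\pm\varepsilon>\lambda$.*

By Stirling's formula $-\ln\sigma_n^2=2n\ln(n/(e\kappa))+O(\ln n)$, so

$$2n_C=\frac{L}{\mathcal W(L/(2e\kappa))}+O(1)\sim\frac L{\ln L}. \tag{2.9}$$

### Amplitudes on the defect

For every complex $z$ define $u_\ell(z)=\big(\exp(zS-\bar zS^\dagger)\psi\big)_\ell$. Then $\partial u_\ell=u_{\ell+1}$ and $\bar\partial u_\ell=-u_{\ell-1}$. Each $u_\ell$ thus solves the Helmholtz equation $\nabla^2u=-4u$, and $R\psi$ consists of the values of $u_0,\dots,u_d$ along $\Gamma$.

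At the cost of $d+1$ linear conditions, we consider only states that vanish on the defect sites. We encode their right and left parts by

$$f(z)=\sum_{m\ge1}\psi_{d+m}\frac{z^m}{m!},\qquad g(z)=\sum_{m\ge1}\psi_{-m}\frac{(-\bar z)^m}{m!}.$$

Let $If=\int_0^zf\,d\xi$ and $\tilde Ig=-\int_0^zg\,d\bar\xi$, with $I^{-1}f=f'$ and $\tilde I^{-1}g=-\bar\partial g$. Expanding the exponential gives, for $-1\le\ell\le d+1$,

$$u_\ell=\sum_{b\ge0}\frac{(-\bar z)^b}{b!}\,I^{\,b+d-\ell}f+\sum_{b\ge0}\frac{z^b}{b!}\,\tilde I^{\,b+\ell}g . \tag{2.10}$$

This is Vekua's representation [7]. We can integrate along $\Gamma$, so $I$ and $\tilde I$ act as Volterra operators on $F(t)=f(z(t))$ and $G(t)=g(z(t))$. With $\mathbf e_\ell$ the unit vectors of $\mathbb C^{d+1}$,

$$R\psi=F\mathbf e_d+G\mathbf e_0+Q(F,G), \tag{2.11}$$

where $Q$ is a Volterra operator with smooth kernel.

### Polynomials on the curve

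Let $K$ be $\Gamma$ together with the bounded components of its complement. Write $\|\cdot\|_K$ for the maximum modulus on $K$. Let $\Psi(w)=\kappa w+\cdots$ map $|w|>1$ conformally onto the exterior of $K$. For some $b\ge\kappa$ and all $z\in K$,

$$|\Psi(w)-\kappa w|\le b,\qquad|\Psi(w)-z|\ge\kappa(|w|-1)^2/|w| . \tag{2.12}$$

The second inequality is Koebe's growth theorem [8], applied to $1/(\Psi(1/\xi)-z)$.

A polynomial $p$ of degree at most $n$ satisfies $|p(\Psi(w))|\le|w|^n\|p\|_K$, by the maximum principle. By (2.12), $|p|\le A\|p\|_K$ within distance $2/n^2$ of $K$. Hence

$$\|p'\|_K\le An^2\|p\|_K,\qquad\|p\|_K\le An\,\|p(z(\cdot))\|_{L^2}. \tag{2.13}$$

The second bound holds because $|p(z(t))|$ stays above half its maximum for a time at least $1/(An^2)$.

We also have $|p(z)|\le\|p\|_K\big((|z|+b)/\kappa\big)^n$ everywhere. Apply Cauchy's estimate on the circle $|z|=bm/j$, where $j=n-m$, and use $n^n/(m^mj^j)\le(n+1)\binom nm$. This gives $|p^{(m)}(0)|\le(n+1)\sigma_n^{-1}\|p\|_K\,b^j/j!$, with $m=0$ and $m=n$ as limiting cases. Therefore

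$$\Big(\sum_m|p^{(m)}(0)|^2\Big)^{1/2}\le An\,\sigma_n^{-1}\|p\|_K . \tag{2.14}$$

For bounds in the other direction we use the Faber polynomials $P_m$, of degree $m$, defined by

$$\frac{\Psi'(w)}{\Psi(w)-z}=\sum_{m\ge0}P_m(z)\,w^{-m-1}.$$

Cauchy's estimate at $|w|=1+1/m$, with (2.12), gives $\|P_m\|_K\le Am^3$. By Cauchy's formula, an entire function has the expansion $f=\sum a_mP_m$ on $K$, where $a_m$ is the coefficient of $w^m$ in $f(\Psi(w))$.

Our $f$ obeys $|f(z)|\le A(1+|z|)^2e^{|z|}\|X^{-1}\psi\|$. Estimating $a_m$ on the circle $|w|=m/\kappa$ gives $|a_m|\le Am^3\sigma_m\|X^{-1}\psi\|$. The tail $f_n=\sum_{m\ge n}a_mP_m$ therefore satisfies

$$\|f_n\|_K+\|f_n'\|_K\le n^A\sigma_n\|X^{-1}\psi\| . \tag{2.15}$$

The same holds for $If$, for $\bar g$ and for $\overline{\tilde Ig}$.

### Geometry of the curve

**Lemma 2.** *The curve $\Gamma$ has finitely many multiple points. Every disc of radius $r<1$ centered on $\Gamma$ contains a disc of radius $r^A/A$ that lies in $K$.*

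*Proof.* Let $T_0$ be the least period of $z(t)$, and take times modulo $T_0$. Suppose there are infinitely many self-intersections. Then two analytic arcs coincide, and since the speed is constant, $z(s_0+\tau)=z(t_0\pm\tau)$ for all $\tau$, with $s_0\ne t_0$. The plus sign contradicts the minimality of $T_0$. The minus sign gives $\dot z=0$ at the midpoint of $s_0$ and $t_0$, which is also impossible.

The analytic function $|z(s)-z(t)|^2/\sin^2(\pi(s-t)/T_0)$ thus has finitely many zeros on the torus. By the Łojasiewicz inequality [9], it is bounded below by a constant times a power of the distance to them.

In the given disc choose a point $z(t)$ within $r/2$ of the center, with $t$ at distance at least $r/A$ from the parameters of all multiple points. A disc of radius $r^A/A$ about $z(t)$ then meets $\Gamma$ in a single, nearly straight arc. The winding numbers on its two sides differ, so one side lies in $K$. ∎

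## 3. Examples

### Defects bounded by two shifted wells

Let $d\ge1$ and $v_0v_d\ne0$. Insert (2.11) into (2.4). Up to a compact form in $(F,G)$, the result is $v_d\|F\|^2+v_0\|G\|^2$ plus a cross term.

The cross term is present only for $d=1$. Since $V_{01}=i\beta_0\dot z$, it equals $2\operatorname{Re}\,i\beta_0\oint\bar gf\,dz$. This vanishes, because $\bar gf$ is entire.

A compact form is as small as we please on a suitable subspace of finite codimension. On one such subspace, independent of $n$,

$$\big|q-v_d\|F\|^2-v_0\|G\|^2\big|\le\tfrac12\big(|v_d|\,\|F\|^2+|v_0|\,\|G\|^2\big). \tag{3.1}$$

Let $m_+$ and $m_-$ count the positive and negative entries of the pair $(v_0,v_d)$. Within this subspace, first take the states supported within $n$ sites of the defect, on those sides whose end well has the sign $\pm$. Equations (2.13) and (2.14) give (2.7), with dimension at least $m_\pm n-A$.

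Next require instead that the first $n$ Faber coefficients of $f$ or $\bar g$ vanish on those sides. Equation (2.15) gives (2.8), with codimension at most $m_\pm n+A$.

### A single well

Now let $d=0$, so that $m_\pm$ are $2$ and $0$ in some order. Write $u=u_0$. Since $M-v_0$ is compact, $q/v_0$ lies between $\frac12\|u\|_{L^2}^2$ and $\frac32\|u\|_{L^2}^2$ on a fixed subspace of finite codimension. Here $\|u\|_{L^2}$ is the norm of $u(z(t))$. Equations (2.11) and (2.15) give (2.8) as before.

For (2.7) we must rule out cancellation between $f$ and $g$ on $\Gamma$. Suppose both have degree at most $n$, and put $\mu=\|f'\|_K+\|\bar\partial g\|_K$. We show in three steps that $\mu\le n^A\|u\|_{L^2}$ on a fixed subspace of finite codimension.

First, (2.10) expresses $(u_1,u_{-1})$ along $\Gamma$ as $(f',-\bar\partial g)$ plus Volterra terms in the same two functions. Gronwall's inequality and the maximum principle give a point $z_0\in\Gamma$ with $|\nabla u(z_0)|\ge\mu/A$.

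Second, every point within $2/n^2$ of $K$ can be joined to $0$ by a path of bounded length in that neighborhood: go straight to the nearest point of $\Gamma$, and then follow $\Gamma$. Equation (2.10) therefore gives $|\nabla u|\le A\mu$ in the neighborhood.

A solution of the Helmholtz equation in a disc of radius $r\le1$ has a gradient at the center of at most $A/r$ times its maximum. Thus the second derivatives of $u$ are at most $An^2\mu$ within $1/n^2$ of $K$. It follows that $|\nabla u|\ge\mu/A$ on a disc of radius $1/(An^2)$ about $z_0$. By Lemma 2 this disc contains a disc of radius $n^{-A}$ inside $K$. The same gradient estimate, applied there, gives

$$\mu\le n^A\|u\|_K . \tag{3.2}$$

Third, let $h(z)=\frac2\pi\int_K\ln|z-\xi|\,u(\xi)\,d^2\xi$. Then $u+h$ is harmonic in $K\setminus\Gamma$, so

$$\|u\|_K\le\max_\Gamma|u|+2\|h\|_K.$$

Also $|\nabla h|\le A\|u\|_K$. We require $h$ to vanish on a sufficiently fine finite set of points of $K$, chosen independently of $n$. Then $\|h\|_K\le\frac14\|u\|_K$, and hence $\|u\|_K\le2\max_\Gamma|u|$.

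By (3.2), the time derivative of $u(z(t))$ is now at most $n^A\max_\Gamma|u|$. As in (2.13), this gives $\max_\Gamma|u|\le n^A\|u\|_{L^2}$, and the claim follows.

Since $f(0)=g(0)=0$, we have $\|f\|_K+\|g\|_K\le A\mu$. Equation (2.14) then gives (2.7), with dimension at least $2n-A$. Lemma 1 and (2.9) yield our first result.

**Theorem 1.** *If $v_0v_d\ne0$, then $N_\pm=m_\pm n_C+O(1)$, and (1.2) holds. At the collapse there are infinitely many nonzero quasienergies. Ordered by decreasing modulus, they satisfy*

$$\ln|\varepsilon_j/\omega|=-j\ln\frac{j}{2e\kappa}+O(\ln j). \tag{3.3}$$

A static field provides a check. For $\theta=\omega t$ the curve is a circle, and $\kappa$ is its radius $\gamma/\omega$. The first order shifts of the two Wannier–Stark levels at distance $n$ from the well are $v_0J_n^2(2\kappa)\sim v_0\sigma_n^2$, in agreement with (3.3).

### Defects bounded by barriers

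Let $d\ge1$, and allow $v_0$ or $v_d$ to vanish. The natural variables are now $Y=If$ and $\tilde Y=\tilde Ig$. Their values $y(t)$ and $\tilde y(t)$ on $\Gamma$ vanish at $t=0$ and $t=T$.

Consider the operators that are sums of a smooth multiplier and an integral operator whose kernel is smooth on each of the triangles $s\le t$ and $s\ge t$. This class contains $M$ and $Q$, and is closed under products and adjoints.

Substitute $F=\dot y/\dot z$ and $G=-\dot{\tilde y}/\dot{\bar z}$ in (2.4), and integrate the kernels by parts. The cross term between the left and right parts of $\psi$ becomes

$$q(\psi^L,\psi^R)=\int_0^T\overline{\dot{\tilde y}}\,\big(c_0\dot y+c_1y\big)\,dt+O(\|y\|\,\|\tilde y\|), \tag{3.4}$$

with fixed smooth functions $c_0(t)$ and $c_1(t)$. In the same way,

$$q(\psi^R)=\frac{v_d}{\gamma^2}\|\dot y\|^2+O\big(\|y\|\,\|\dot y\|+\|y\|^2\big). \tag{3.5}$$

If $v_d=0$, then $\beta=\beta_{d-1}\ne0$ and we need the next term. Write $O(y)$ for a function of norm at most $A\|y\|$, and $O_1(y)$ if its derivative obeys the same bound. Integration by parts gives $\langle\dot y,O_1(y)\rangle=O(\|y\|^2)$.

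By (2.10), the components of $\mathbf u=R\psi^R$ are $u_d=F+O(y)$, $u_{d-1}=y+O_1(y)$, and $O(y)$ otherwise. The kernel of $\Lambda$ equals the identity at $s=t$. Therefore

$$V\mathbf u=i\beta\dot y\,\mathbf e_{d-1}+O(y),\qquad\Lambda V\mathbf u=i\beta y\,\mathbf e_{d-1}+O_1(y),\qquad\Lambda^\dagger V\mathbf u=O(y).$$

Insert these into the identity $M=V-iV\Lambda V-V\Lambda M\Lambda V$. The first term contributes $2\beta\,i\langle y,\dot y\rangle$ and the second $\beta^2\,i\langle y,\dot y\rangle$, up to $O(\|y\|^2)$. The third is $O(\|y\|^2)$. Thus

$$q(\psi^R)=(2\beta+\beta^2)\,i\langle y,\dot y\rangle+O(\|y\|^2). \tag{3.6}$$

The coefficient is nonzero, since $\beta\ge-1$. Equations (3.5) and (3.6) hold at the left end with $\tilde y$, $v_0$ and $\beta_0$.

The sign of (3.6) depends on the direction in which $\Gamma$ is traversed, and both directions can occur on the outer boundary. We separate them with wave packets.

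**Lemma 3.** *Fix $0<\delta<1/5$. For large $n$ there are linearly independent spaces $\mathcal P_\pm$ of polynomials $Y$ of degree less than $n$, with $Y(0)=Y'(0)=0$ and total dimension at least $(1-5\delta)n$. They have the following properties, with constants depending on $\delta$.*

1. *On $\mathcal P_+\oplus\mathcal P_-$, $\;n\|y\|/A\le\|\dot y\|\le An\|y\|$.*
2. *On $\mathcal P_\pm$, $\;\mp i\langle y,\dot y\rangle\ge n\|y\|^2/A$.*
3. *For fixed smooth $c_0,c_1$ and any $Y_1,Y_2\in\mathcal P_+\oplus\mathcal P_-$, $\;\int\dot y_1(c_0\dot y_2+c_1y_2)\,dt=O(\|y_1\|\,\|y_2\|)$.*

*Proof.* Remove from $\Gamma$ its multiple points and the point $0$. What remains of $\partial K$ consists of analytic arcs, each bordering the exterior on exactly one side. The map $\Psi$ is continuous up to $|w|=1$ and continues conformally across the preimages of these arcs [8]. The rest of the unit circle is mapped into a finite set, so it has measure zero.

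Choose finite unions of closed arcs $\mathcal J_\pm$ in these preimages, of total length at least $2\pi(1-\delta)$. We take $\arg w$ to increase with $t$ on $\mathcal J_+$ and to decrease on $\mathcal J_-$.

Let $\chi$ be smooth, supported in $(\delta,1)$, and equal to one on $[2\delta,1-\delta]$. Let $n'$ be the number of integers in $[2\delta n,(1-\delta)n]$. With $w_j$ running through the $n'$-th roots of unity in $\mathcal J_\pm$, put

$$\tau(w)=\sum_ma_mw^m=n^{-1/2}\sum_jx_j\sum_m\chi(m/n)\,(w/w_j)^m,\qquad Y=\sum_ma_mP_m .$$

The discrete Parseval identity gives $\|a\|^2\ge(n'/n)\|x\|^2$, also when both sets of roots are used. So the spaces are independent, and after imposing $Y(0)=Y'(0)=0$ they have the stated total dimension.

Call a quantity negligible if it is $O(n^{-s}\|a\|)$ for every $s$. Repeated summation by parts shows that $\tau$ and $\tau'$ are negligible in $|w|\le1+1/n$, outside any fixed neighborhood of the arcs that contain the $w_j$.

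Let $\rho$ be a smooth cutoff, equal to one near $\mathcal J_+\cup\mathcal J_-$. Choose its support so small that $\Psi$ is one-to-one there and maps the part with $|w|<1$ into $K\setminus\Gamma$. Put $Z=(\rho\tau)\circ\Psi^{-1}$, extended by zero.

For $z\in K$, $Y(z)$ is the Cauchy integral of $\tau\circ\Psi^{-1}$ over the image of $|w|=1+1/n$. By (2.12), replacing this density by $Z$ makes a negligible error. Inside the contour $\bar\partial Z$ is negligible, so the Cauchy–Pompeiu formula shows that $Y-Z$ is negligible on $K$. Its second derivative along $\Gamma$ is at most $n^A\|a\|$. By interpolation, its first derivative along $\Gamma$ is negligible too.

We may therefore compute with $\tau$, using $\varphi=\arg w$ as the variable on each passage through an arc. The Jacobian is smooth and nonzero, and has the sign $\pm$ near $\mathcal J_\pm$. The integrals of $|\tau|^2$, $|\partial_\varphi\tau|^2$ and $i\bar\tau\partial_\varphi\tau$ over the circle are $2\pi$ times $\sum|a_m|^2$, $\sum m^2|a_m|^2$ and $-\sum m|a_m|^2$. Since $\delta n<m<n$, properties 1 and 2 follow.

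In property 3, a fixed smooth function is integrated against a product containing only frequencies between $2\delta n$ and $2n$. The integral therefore decays faster than any power of $n$. ∎

We apply Lemma 3 to $Y$ and to the conjugate of $\tilde Y$. At a shifted well, (3.5) has one sign on all of $\mathcal P_+\oplus\mathcal P_-$. At a barrier, (3.6) has opposite signs on the two spaces. In both cases its modulus is at least $n/A$ times $\|y\|^2$, or $\|\tilde y\|^2$ at the left end. The cross term (3.4) is only $O(\|y\|\,\|\tilde y\|)$.

Collecting equal signs from the two ends gives spaces of states $\mathcal Q_\pm$ with

$$\dim\mathcal Q_++\dim\mathcal Q_-\ge2(1-5\delta)n,\qquad\pm q\ge\eta^2\ \text{ on }\mathcal Q_\pm, \tag{3.7}$$

where $\eta^2=\|y\|^2+\|\tilde y\|^2$. By (2.13) and (2.14), this proves (2.7) on $\mathcal Q_\pm$.

For (2.8), consider the states $\psi$ for which the first $n$ Faber coefficients of $Y$ and of the conjugate of $\tilde Y$ agree with those of some $\phi\in\mathcal Q_\mp$. They form a subspace of codimension at most $2n-\dim\mathcal Q_\mp+d+1$.

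Put $\varrho=\|R(\psi-\phi)\|$. Equations (2.11) and (2.15) give $\varrho\le n^A\sigma_n\|X^{-1}\psi\|$. With $\eta$ evaluated for $\phi$, property 1 gives $\|R\phi\|\le An\eta$. Hence

$$\pm q(\psi)\le-\eta^2+An\eta\varrho+A\varrho^2\le An^2\varrho^2,$$

which is (2.8). Adding the bounds of Lemma 1 for the two signs, we find

$$2(1-5\delta)n_C-A\le N\le2(1+5\delta)n_C+A.$$

Since $\delta$ is arbitrary, and $d=0$ is covered by Theorem 1, we have our second result.

**Theorem 2.** *Equation (1.1) holds for every local defect of the form (2.1). At the collapse there are infinitely many nonzero quasienergies, and $\ln|\varepsilon_j/\omega|\sim-j\ln j$.*

### The end of a chain

Let the chain occupy the sites $\ell\ge1$, with finitely many changes near its end. Adjoin a disconnected mirror image by setting $\beta_0=-1$, $\beta_{-\ell}=\beta_\ell$ and $v_{1-\ell}=-v_\ell$.

The map $\psi_\ell(t)\mapsto(-1)^\ell\bar\psi_{1-\ell}(t)$ takes solutions of the Schrödinger equation to solutions. It exchanges the two halves and reverses quasienergies. Each half therefore carries exactly half of the states counted above, and every chain end binds

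$$N\sim\frac{L}{2\ln L}$$

states. For the termination considered in [3], where only the end well is shifted, Theorem 1 gives $N=n_C+O(1)$.

## 4. Discussion

We have shown that tuning the field toward a collapse makes the number of states bound by one defect exceed any given value. For a monochromatic field near the $s$-th zero $\alpha_s$ of $J_0$, one has $L=\ln(1/|\alpha-\alpha_s|)+O(1)$ and $\kappa=\kappa_sW/(4\omega)$. The pure number $\kappa_s$ is the capacity of the curve $\int_0^x\exp(-i\alpha_s\cos x')\,dx'$, $0\le x\le2\pi$. In (1.2) the strength and internal structure of the defect affect only the bounded term.

The effective static chains of [3–5] differ from a uniform chain on finitely many sites, so they bind a bounded number of states. No description of that kind can give (1.1). These chains remain useful because the growth is slow, and because $\sigma_n^2$ contains the factor $(W/\omega)^{2n}$. The high frequency limit and the approach to the collapse do not commute.

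The prediction of [3] on localization lengths also needs a qualification. At the collapse, (2.3) shows that every eigenvector with $\varepsilon\neq0$ lies in the range of $R^\dagger$. Its amplitude at distance $m$ from the defect is thus at most a constant times $(\max_t|z(t)|)^m/m!$. The localization length is zero, as predicted there. But there are infinitely many orthogonal states, and they cannot all be concentrated in the defect well.

The closest qualitative picture known to us concerns a monitored site at the collapse [10]. There the nonunitary evolution selects localized modes at different distances from that site.

Mathematically, the closest precedent is a Landau level perturbed by a compactly supported potential. The law $|\ln\lambda|/\ln|\ln\lambda|$ for that problem is due to Raikov and Warzel and to Melgaard and Rozenblum [11]. Filonov and Pushnitski [12] found the role of the capacity, and we have borrowed their idea of reducing the count to extremal problems for polynomials. Potentials of variable sign were studied in [13], and related operators on solutions of the Helmholtz equation in [14]. The steps particular to the driven lattice are the reduction (2.3)–(2.6), the estimate for a single well on a self-intersecting curve, and the barrier form (3.6).

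Our results concern a single band with nearest neighbor hopping, and the constants are not uniform in $\omega$. Quasienergies embedded in the band, such as those found numerically in [5], are not counted. For defects bounded by a barrier we have obtained only the leading term, and whether (1.2) holds for them remains open.
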